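\documentclass[aps,pra,amsmath,amssymb,floatfix,12pt]{revtex4}
\begin{document}

\title{Optimal generation of squeezed light in a nonlinear asymmetric directional coupler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongest squeezing that a coupler with bounded parametric gain and bounded evanescent coupling can deliver to its linear waveguide, allowing any number of modes and arbitrary longitudinal profiles. Without losses the optimum is obtained in closed form for every length. It is reached by a three-mode device with one reversal of the pump, and its squeezing exponent is twice that of the known three-mode coupler and larger than that of every uniform coupler. With losses at most five sections are needed. We also derive a loss-induced limit which holds for an arbitrary nonlinearity, and show that it is sharp at every length.
\end{abstract}
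\maketitle

\section{Introduction}

Squeezed light is a basic resource for precise interferometry and for quantum information processing with continuous variables, and strong squeezing can now be generated in poled waveguides \cite{karnik}. In an integrated circuit this light usually has to be passed from the pumped waveguide to a passive one. The nonlinear asymmetric directional coupler, in which a nonlinear and a linear waveguide interact through evanescent waves, performs the generation and the transfer in one element. The quantum statistics of such devices are reviewed in \cite{prog}.

El-Orany, Pe\v{r}ina and Abdalla \cite{source} studied a coupler whose nonlinear waveguide is a nondegenerate parametric amplifier with gain $\lambda_1=g$. The signal and idler are coupled to a linear mode with constants $\lambda_2$ and $\lambda_3$. For a lossless uniform device with $\lambda_2=\lambda_3=g/\sqrt2$, they found that after an interaction time $T$ one quadrature of the linear mode has the variance, in vacuum units,
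\begin{equation}
V=\Big\{\tfrac43\sin^2\bar kT+\big[\cos\bar kT+\tfrac1{\sqrt3}\sin\bar kT\big]^2\Big\}e^{-gT},
\qquad \bar k=\tfrac{\sqrt3}{2}g .
\label{old}
\end{equation}

Many related systems have been examined. They include the asymmetric coupler with second-harmonic generation and a quantized pump \cite{thap}, couplers of two down-converting waveguides \cite{barral}, and multichannel devices with quadratic or cubic nonlinearity \cite{julius,hanapi}. A varying linear coupling was considered for the Kerr coupler in \cite{korol}. These works evaluate chosen configurations. On the other hand, optimal squeezing rates are known for a two-mode interaction assisted by instantaneous local rotations \cite{kraus}, and bounded controls of coupled oscillators have been optimized with the help of numerical methods \cite{galve,stef}. Bounds for the stationary states of stable, time-independent linear networks were given recently in \cite{massel}. To our knowledge, the best squeezing available in the linear waveguide for a given gain, coupling, loss and length has not been determined.

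In this article we treat this problem for all codirectional parametric couplers with gain at most $g$ and evanescent coupling at most $\kappa$. For the same resources as in (\ref{old}), the exact optimum is
\begin{equation}
V_{\rm opt}=\tfrac13\,e^{5\pi/(3\sqrt3)}\,e^{-2gT},\qquad gT\ge\pi/\sqrt3 .
\label{new}
\end{equation}
Further, if the nonlinear and linear waveguides have damping constants $\gamma_a$ and $\gamma_b$, we show that no nonlinearity of any kind gives a variance below $2/[1+\sqrt{1+\kappa^2/(\gamma_a\gamma_b)}]$. We also obtain the sharp form of this limit for a finite length.

Some of our tools have a history in other problems. The reduction of a transfer problem to two norms was used for relaxing spins in \cite{khaneja}. Parametric driving is known to speed up linear interactions \cite{arenz}. The redistribution of a displacement between a system and its reservoirs is an idea from noisy metrology \cite{escher}. Expressions of the form $2/(1+\sqrt{1+C})$, with $C$ a cooperativity, bound the failure probability of cavity single-photon sources \cite{goto}, and a variance of order $C^{-1/2}$ occurs in dissipative optomechanical squeezing \cite{kronwald}.

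The article is arranged as follows. In section 2 we give the model and reduce it to two real equations. In section 3 we derive the optimal profile. Section 4 contains the closed solution without losses and the comparison with uniform couplers, and section 5 describes the outgoing state. Section 6 deals with an arbitrary nonlinearity. Conclusions are drawn in section 7.

\section{Equations of motion}

Let the column $\hat{\bf a}$ contain the annihilation operators of $N$ modes in the nonlinear waveguides, and let $\hat{\bf b}$ contain those of $M$ modes in the linear waveguides. As in \cite{source}, all waves have the same velocity, so that the time $t\in[0,T]$ measures the position along the device. For a classical pump the Hamiltonian is
\begin{equation}
\frac{\hat H}{\hbar}=\hat{\bf a}^\dagger\Omega_a\hat{\bf a}+\hat{\bf b}^\dagger\Omega_b\hat{\bf b}
+\frac i2\big(\hat{\bf a}^{\sf T}G^*\hat{\bf a}-{\rm h.c.}\big)
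+i\big(\hat{\bf b}^\dagger K\hat{\bf a}-{\rm h.c.}\big).
\label{ham}
\end{equation}
The Hermitian matrices $\Omega_a,\Omega_b$ describe detunings and linear couplings inside each group. The symmetric matrix $G$ describes the parametric interaction, and $K$ the exchange between the groups. All four may be arbitrary bounded measurable functions of $t$, subject only to
\begin{equation}
\|G(t)\|\le g,\qquad \|K(t)\|\le\kappa,
\label{res}
\end{equation}
where $\|\cdot\|$ is the largest singular value and $g,\kappa>0$.

The three-mode coupler of \cite{source} has $N=2$, $M=1$, $\Omega_a=\Omega_b=0$, and
\begin{equation}
G=\begin{pmatrix}0&\lambda_1\\ \lambda_1&0\end{pmatrix},\qquad K=(\lambda_2,\ \lambda_3).
\label{three}
\end{equation}
Thus (\ref{old}) corresponds to $\kappa=g$.

We take a common amplitude damping constant for each group, $\gamma_a,\gamma_b\ge0$, and write $\gamma=\gamma_a+\gamma_b$ and $\delta=\gamma_a-\gamma_b$. The Langevin equations \cite{gardiner} are
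\begin{align}
\dot{\hat{\bf a}}&=-(i\Omega_a+\gamma_a)\hat{\bf a}-G(\hat{\bf a}^\dagger)^{\sf T}-K^\dagger\hat{\bf b}+\sqrt{2\gamma_a}\,\hat{\boldsymbol\xi},\label{la}\\
\dot{\hat{\bf b}}&=-(i\Omega_b+\gamma_b)\hat{\bf b}+K\hat{\bf a}+\sqrt{2\gamma_b}\,\hat{\boldsymbol\eta},\label{lb}
\end{align}
where $\hat{\boldsymbol\xi},\hat{\boldsymbol\eta}$ are independent vacuum white noises. The incident beams are coherent. For a unit vector ${\bf e}$ we consider the output quadrature
\begin{equation}
\hat X={\bf e}^\dagger\hat{\bf b}(T)+{\rm h.c.},\qquad V=\langle(\triangle\hat X)^2\rangle ,
\end{equation}
so that $V=1$ for the vacuum. We denote by $V_{\rm opt}$ the infimum of $V$ over $N$, $M$, ${\bf e}$ and all coefficients obeying (\ref{res}).

To express $\hat X$ through the inputs, we solve backwards the equations
\begin{equation}
\dot{\bf u}=(\gamma_a-i\Omega_a){\bf u}+G{\bf u}^*-K^\dagger{\bf v},\qquad
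\dot{\bf v}=(\gamma_b-i\Omega_b){\bf v}+K{\bf u},
\label{uv}
\end{equation}
with ${\bf u}(T)=0$ and ${\bf v}(T)={\bf e}$. By (\ref{la}) and (\ref{lb}), the derivative of ${\bf u}^\dagger\hat{\bf a}+{\bf v}^\dagger\hat{\bf b}+{\rm h.c.}$ equals $\sqrt{2\gamma_a}\,{\bf u}^\dagger\hat{\boldsymbol\xi}+\sqrt{2\gamma_b}\,{\bf v}^\dagger\hat{\boldsymbol\eta}+{\rm h.c.}$ Hence, with $p=|{\bf u}|$ and $q=|{\bf v}|$,
\begin{equation}
V=p^2(0)+q^2(0)+2\int_0^T(\gamma_ap^2+\gamma_bq^2)\,dt .
\label{cost}
\end{equation}

Now put $h={\rm Re}({\bf u}^\dagger G{\bf u}^*)/p^2$ and $k={\rm Re}({\bf v}^\dagger K{\bf u})/(pq)$, each being set to zero where its denominator vanishes. Equations (\ref{res}) and (\ref{uv}) give, almost everywhere,
\begin{equation}
\begin{gathered}
\dot p=(h+\gamma_a)p-kq,\qquad \dot q=kp+\gamma_bq,\\
p(T)=0,\quad q(T)=1,\qquad |h|\le g,\quad |k|\le\kappa .
\end{gathered}
\label{pq}
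\end{equation}
This is also true on the zero sets of $p$ and $q$, because the derivative of a Lipschitz function vanishes almost everywhere on its zero set.

Conversely, take any controls $h(t),k(t)$ in (\ref{pq}), with $p,q$ now allowed to have either sign. They are realized by the three-mode coupler (\ref{three}) with
\begin{equation}
\lambda_1=h(t),\qquad\lambda_2=\lambda_3=k(t)/\sqrt2,
\label{real}
\end{equation}
for which ${\bf u}=p\,(1,1)^{\sf T}/\sqrt2$ and ${\bf v}=q$ solve (\ref{uv}). Consequently, \emph{$V_{\rm opt}$ is the minimum of (\ref{cost}) subject to (\ref{pq}), and additional modes, detunings or complex couplings cannot improve on the three-mode device.}

The minimum exists by Filippov's theorem \cite{control}, since the trajectories are uniformly bounded and the equations are affine in controls ranging over a rectangle. Applying the reduction to an optimal device, we may take an optimal solution with $p,q\ge0$. Finally, (\ref{cost}) and (\ref{pq}) imply $V=1-2\int_0^Thp^2dt$, so the choice $h=g$, $k=\kappa$ shows that $V_{\rm opt}<1$.

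\section{Optimal profile of the coupler}

In this section we prove the following. \emph{For all $g,\kappa,\gamma_a,\gamma_b$ and $T$, the value $V_{\rm opt}$ is attained by the coupler (\ref{real}) with the profile}
\begin{equation}
\begin{array}{c|ccccc}
 &\ (0,t_1)\ &\ (t_1,t_2)\ &\ (t_2,t_3)\ &\ (t_3,t_4)\ &\ (t_4,T)\ \\ \hline
k&0&\kappa&\kappa&\kappa&\kappa\\
h&g&g&\gamma(2/w-1)&g&-g
\end{array}
\label{five}
\end{equation}
\emph{where $0\le t_1\le t_2\le t_3\le t_4<T$ and $t_1<t_4$. The third section is absent if $\gamma_a=0$. In that section $w=2\gamma_ap/(\kappa q)$ obeys}
\begin{equation}
\dot w=2\gamma_b(1-w)-\frac{\kappa^2}{2\gamma_a}w^2 .
\label{ric}
\end{equation}
Since (\ref{pq}) is integrated backwards from $T$, the four points $t_j$ fix the whole profile. The change of sign of $h$ can be made by a phase shift $\pi$ of the pump or by a reversal of the poling.

We start from an optimal solution with $p,q\ge0$ and introduce the adjoint variables
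\begin{equation}
\dot x=-(h+\gamma_a)x-ky+2\gamma_ap,\qquad
\dot y=kx-\gamma_by+2\gamma_bq,
\label{xy}
\end{equation}
with $x(0)=p(0)$ and $y(0)=q(0)$. Small changes $\Delta h,\Delta k$ of the controls change (\ref{cost}), to first order, by
\[
-2\int_0^T(px\,\Delta h+\Phi\,\Delta k)\,dt,\qquad \Phi=py-qx .
\]
This follows by integrating the derivative of $x\Delta p+y\Delta q$. Therefore, almost everywhere,
\begin{equation}
h=g\,{\rm sgn}(px)\ \ \text{if }px\ne0,\qquad k=\kappa\,{\rm sgn}\,\Phi\ \ \text{if }\Phi\neq0 .
\label{pmp}
\end{equation}
These are the conditions of Pontryagin's principle \cite{control}. As the problem is autonomous, the control Hamiltonian is constant:
\begin{equation}
E=(h+\gamma_a)px+\gamma_bqy+k\Phi-\gamma_ap^2-\gamma_bq^2=g\,p^2(0).
\label{en}
\end{equation}
The rest of the argument has four steps.

(i) \emph{Auxiliary inequalities.} Let $\rho^2=p^2+q^2>0$ and $F=(px+qy)/\rho^2$. Then
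\begin{equation}
x=Fp-\Phi q/\rho^2,\qquad y=Fq+\Phi p/\rho^2 .
\label{dec}
\end{equation}
The derivative of $px+qy$ is $2\gamma_ap^2+2\gamma_bq^2$, so that for every $t$
\[
V=\rho^2(t)F(t)+2\int_t^T(\gamma_ap^2+\gamma_bq^2)\,dt' .
\]
Setting $h=0$ on $[0,t]$ would leave $p,q$ unchanged on $[t,T]$ and would replace $F(t)$ by $1$. Optimality thus requires $F\le1$. Further, with $F_0=\gamma_a/(g+\gamma_a)$,
\[
\dot F=\frac{2p^2}{\rho^2}[\gamma_a-(h+\gamma_a)F]+\frac{2q^2}{\rho^2}\gamma_b(1-F)
\ge-\frac{2[(g+\gamma_a)p^2+\gamma_bq^2]}{\rho^2}(F-F_0)
\]
as long as $F\ge0$. Since $F(0)=1>F_0$, we have $F>F_0$ throughout. Hence
\begin{equation}
S=(g+\gamma_a)F-\gamma_a+\gamma_b(1-F)>0 .
\end{equation}

(ii) \emph{The linear coupling is switched on once.} Equations (\ref{pq}) and (\ref{xy}) give $\dot\Phi=(h+\delta)(py+qx)-2\delta pq$. By (\ref{dec}) this is
\begin{equation}
\dot\Phi=(h+\delta)\frac{p^2-q^2}{\rho^2}\Phi+2pqS-2(g-h)Fpq .
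\end{equation}
The last term is nonzero only if $h<g$ and $p>0$. In that case $x\le0$ by (\ref{pmp}), and (\ref{dec}) gives $Fpq\le|\Phi|$. Thus
\[
\dot\Phi\ge2pqS-(5g+|\delta|)|\Phi|,\qquad\Phi(0)=0 .
\]
It follows that $\Phi\ge0$ everywhere, and that $\Phi>0$ for $t>t_1$, where $t_1=\inf\{t:pq>0\}$. This set is not empty, since otherwise continuity would give $p\equiv0$ and $V=1$. So $k=\kappa$ on $(t_1,T)$.

A zero of $p$ in $[t_1,T)$ is impossible, because (\ref{pq}) would make $p$ negative just after it. Hence $p>0$ on $[t_1,T)$, and $q,\dot q>0$ on $(t_1,T)$. If $t_1>0$, continuity and $pq=0$ force $q=0$ and $p>0$ on $[0,t_1]$. There $k=0$ and $x=Fp>0$, so $h=g$. In either case $x(t_1)>0$.

We shall also need
\begin{equation}
y\le q .
\label{yq}
\end{equation}
Indeed, $p-x=(1-F)p+\Phi q/\rho^2\ge0$, while $q-y$ starts from zero and has the derivative $k(p-x)-\gamma_b(q-y)$.

(iii) \emph{The pump is reversed exactly once.} On $(t_1,T)$ we have $hx=g|x|$, so $x$ is continuously differentiable. Put $\zeta=p/q$. Eliminating $y$ from (\ref{xy}) by means of (\ref{en}), we obtain
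\begin{align}
\dot q\,\dot x&=R-[\kappa^2+\gamma_b(h+\gamma_a)]\,qx,\label{xR}\\
R&=\kappa\gamma_ap^2+2\gamma_a\gamma_bpq-\kappa\gamma_bq^2-\kappa E .\nonumber
\end{align}
Differentiation with the use of (\ref{pq}) gives
\begin{align}
\dot R&=2q\dot q\,[\gamma_a(h+\gamma)\zeta-\kappa\gamma],\label{Rdot}\\
\dot\zeta&=(h+\delta)\zeta-\kappa(1+\zeta^2).\label{zeta}
\end{align}
By (\ref{xR}) there is a positive integrating factor $m(t)$ such that the derivative of $mx$ has the sign of $R$.

Since $x(t_1)>0$ and $x(T)=-\Phi(T)<0$, there is a maximal open interval in $(t_1,T)$ on which $x<0$. At the left end $\alpha$ of any such interval $x=0$ and $\dot x\le0$. Hence $R(\alpha)\le0$, and (\ref{xy}) and (\ref{yq}) give $2\gamma_ap\le\kappa y\le\kappa q$, that is, $\gamma_a\zeta(\alpha)\le\kappa/2$.

Inside the interval $h=-g$, so $\dot\zeta\le\gamma_a\zeta-\kappa$ and the inequality $\gamma_a\zeta\le\kappa/2$ persists. Then $\dot R\le0$ by (\ref{Rdot}), so $R\le0$ and $mx$ cannot return to zero. The interval therefore extends to $T$ and is unique. We call it $(t_4,T)$.

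(iv) \emph{There is at most one tapered section.} On $(t_1,t_4)$ we have $x\ge0$. Each zero of $x$ there is a minimum, so $R=0$ at that point. Suppose that $x>0$ between two such zeros. Then $mx$ both rises and falls, so $R$ takes both signs while vanishing at both ends, and $\dot R$ changes sign at least twice. But $h=g$ between the zeros, so $\zeta$ solves an autonomous scalar equation and is monotonic. The bracket in (\ref{Rdot}) can then change sign only once, which is a contradiction.

The zeros of $x$ in $(t_1,t_4)$ therefore form an interval, with ends $t_2\le t_3$. If there are none we put $t_2=t_3=t_4$. At such a zero $\dot x=0$ gives $\kappa y=2\gamma_ap$. For $\gamma_a=0$ this would mean $x=y=0$, contrary to $F>0$. For $\gamma_a>0$ and $t_2<t_3$, the condition $\dot R=0$ gives $h=\gamma(2/w-1)$, and (\ref{zeta}) turns into (\ref{ric}). This completes the derivation of (\ref{five}).

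\section{Squeezing in the lossless coupler}

For $\gamma_a=\gamma_b=0$ three sections remain. In the first, of duration $t_1\ge0$, the waveguides are uncoupled and $h=g$. In the second and third, of durations $\tau_+$ and $\tau_-$, they are fully coupled and $h=g$ and $-g$, respectively. We now find these durations. Let
\begin{equation}
\mu=\frac g\kappa,\qquad
\tau(\zeta)=\frac1\kappa\int_0^\zeta\frac{d\zeta'}{1+\mu\zeta'+\zeta'^2},
\end{equation}
which is an elementary function.

Write $p(0)=\sqrt V\sin\theta$ and $q(0)=\sqrt V\cos\theta$. Here $0<\theta\le\pi/2$, and $\theta=\pi/2$ whenever $t_1>0$. There are two constants of motion, $px+qy=V$ and $E=gV\sin^2\theta$. At the reversal $x=0$, so they read $qy=V$ and $\kappa py=E$. Hence $\zeta(t_4)=\mu\sin^2\theta$.

The pair $(x,y)$ in the second section and the pair $(p,q)$ in the third obey the same equations, $\dot x=-gx-\kappa y$ and $\dot y=\kappa x$. Under these equations the ratio $x/y$ falls from $\zeta$ to zero in the time $\tau(\zeta)$. Therefore
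\begin{equation}
\tau_+=\tau(\tan\theta),\qquad\tau_-=\tau(\mu\sin^2\theta),\qquad T=t_1+\tau_++\tau_- .
\label{times}
\end{equation}
The sum $\tau_++\tau_-$ increases strictly with $\theta$, from $0$ to $T_0=\tau(\infty)+\tau(\mu)$. For $T\le T_0$ we thus have $t_1=0$, and (\ref{times}) fixes $\theta$. For $T\ge T_0$ we have $\theta=\pi/2$ and $t_1=T-T_0$. The necessary conditions select a single profile, which must be the optimal one.

Under the same equations the form $x^2+\mu xy+y^2$ decays as $e^{-gt}$. Applied to the two coupled sections, this gives
\[
y^2(t_4)=V(1+\mu\sin\theta\cos\theta)e^{-g(2t_1+\tau_+)},\qquad
q^2(t_4)=\frac{e^{g\tau_-}}{1+\mu^2\sin^2\theta+\mu^2\sin^4\theta}.
\]
The product of these quantities is $V^2$. Thus \emph{the optimum at every length is}
\begin{equation}
V_{\rm opt}=\frac{1+\mu\sin\theta\cos\theta}{1+\mu^2\sin^2\theta+\mu^2\sin^4\theta}\;e^{-g(2t_1+\tau_+-\tau_-)},
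\label{all}
\end{equation}
\emph{and for $T\ge T_0$ it takes the form}
\begin{equation}
V_{\rm opt}=D(\mu)\,e^{-2gT},\qquad D(\mu)=\frac{\exp\{g[\tau(\infty)+3\tau(\mu)]\}}{1+2\mu^2}.
\label{long}
\end{equation}

An isolated degenerate amplifier gives $e^{-2gT}$ in its own waveguide, so $D(\mu)$ is the exact cost of delivering the light to the linear one. The obvious procedure is to squeeze first and then exchange the beams, without pump, during the time $\pi/(2\kappa)$. It costs the factor $e^{\pi\mu}$. For large $\mu$ we have $g\tau(\infty)=2\ln\mu+o(1)$ and $g[\tau(\infty)-\tau(\mu)]\to\ln2$, so that $D(\mu)\simeq\mu^6/16$. The optimal profile thus replaces an exponential cost by a power.

For $\kappa=g$ and $T\ge T_0$ we get $g\tau_+=2\pi/(3\sqrt3)$ and $g\tau_-=\pi/(3\sqrt3)$, which yields (\ref{new}). As an example take $gT=2\pi/\sqrt3$, the first time at which the coupler of \cite{source} emits a minimum-uncertainty squeezed state. Formula (\ref{old}) gives $15.8$ dB of squeezing, squeezing followed by exchange gives $17.9$ dB, and the optimum is $23.2$ dB.

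We next show that no uniform device reaches the exponent in (\ref{long}). \emph{For any lossless coupler (\ref{ham}) with constant coefficients,}
\begin{equation}
\limsup_{T\to\infty}\frac{-\ln V}{2T}\le\frac{N}{N+1}\,g ,
\label{unif}
\end{equation}
\emph{even if the quadrature is optimized at each length.}

To see this, let ${\cal A}$ be the real-linear generator of (\ref{uv}), so that $V=|e^{-{\cal A}T}(0,{\bf e})|^2$. Suppose that $V\le e^{-2cT_n}$, with $c>0$, for unit vectors ${\bf e}_n$ and times $T_n\to\infty$. Let ${\cal E}$ be the spectral subspace of ${\cal A}$ belonging to the eigenvalues with real part at least $c$, and let $\Pi$ be the complementary spectral projector. For some $c'<c$,
\[
\Pi(0,{\bf e}_n)=e^{{\cal A}T_n}\Pi\,e^{-{\cal A}T_n}(0,{\bf e}_n)=O\big(e^{(c'-c)T_n}\big)\to0 .
\]
By compactness ${\cal E}$ contains a unit vector $(0,{\bf e})$.

Let $d$ be the real dimension of ${\cal E}$. The trace of ${\cal A}$ on ${\cal E}$ is at least $cd$. It equals the trace on ${\cal E}$ of the quadratic form of ${\cal A}$, which is ${\rm Re}({\bf u}^\dagger G{\bf u}^*)$. This form is bounded by $g$ on unit vectors and vanishes on $(0,{\bf e})$. It has at most $N$ positive eigenvalues, because ${\bf u}\to i{\bf u}$ reverses its sign. Hence $cd\le g\min(d-1,N)$, which proves (\ref{unif}).

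For three modes with $\kappa=g$ the bound (\ref{unif}) is attained. Add to the coupler of \cite{source} the detuning $\Omega_a={\rm diag}(\omega,-\omega)$. The subspace with $u_2=u_1^*$ and ${\bf v}$ real is invariant under (\ref{uv}), and its characteristic polynomial is $\nu[(\nu-g)^2+\omega^2]+g^2(\nu-g)$. For $\omega^2=7g^2/18$ the roots are $2g/3$ and $2g/3\pm ig\sqrt{19/18}$. The variance therefore falls as $e^{-gT}$ in (\ref{old}), as $e^{-4gT/3}$ in the best uniform three-mode coupler, and as $e^{-2gT}$ in the optimal one.

\section{Wigner function and photon-number distribution}

Only one variance has been minimized, so we should check that the outgoing state is not strongly mixed. We consider the optimal lossless coupler with $T\ge T_0$ and write $V=V_{\rm opt}$.

In the device (\ref{real}) the linear mode interacts only with the mode $(\hat a_1+\hat a_2)/\sqrt2$. The $X$-quadratures of these two modes are transformed by the propagator $U$ of (\ref{xy}), and their $Y$-quadratures by $(U^{\sf T})^{-1}$, which is the propagator of (\ref{pq}). The two sets are uncorrelated, and their covariance matrices are $\Sigma=UU^{\sf T}$ and $\Sigma^{-1}$. Moreover,
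\[
(x,y)^{\sf T}=\Sigma\,(p,q)^{\sf T},\qquad\det\Sigma(T)=e^{-2g(t_1+\tau_+-\tau_-)} .
\]
At the output $\Sigma_{22}=V$, and (\ref{en}) gives $\Sigma_{12}=x(T)=-E/\kappa=-\mu V$. The conjugate variance is $V_Y=\Sigma_{11}/\det\Sigma$. With the help of (\ref{all}) we find
\begin{equation}
VV_Y=1+\frac{\Sigma_{12}^2}{\det\Sigma}=1+\frac{\mu^2e^{g(\tau_+-\tau_-)}}{1+2\mu^2}\,V<1+V .
\label{pure}
\end{equation}
The inequality follows from $g(\tau_+-\tau_-)<\int_\mu^\infty\mu\,d\zeta/(\zeta^2+\mu\zeta)=\ln2$.

The Wigner function of the linear mode, with mean amplitude $\bar\alpha$, is
\begin{equation}
W(\alpha)=\frac{2}{\pi\sqrt{VV_Y}}\exp\Big\{-\frac{2[{\rm Re}(\alpha-\bar\alpha)]^2}{V}-\frac{2[{\rm Im}(\alpha-\bar\alpha)]^2}{V_Y}\Big\}.
\end{equation}
Its purity $(VV_Y)^{-1/2}$ exceeds $1-V/2$ and tends to one exponentially with the length. In the uniform coupler of \cite{source}, by contrast, $VV_Y$ keeps oscillating between $1$ and $25/9$.

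For vacuum inputs the mean photon-number parity is $\pi W(0)/2$, so that
\begin{equation}
\sum_{n\ {\rm odd}}P(n)=\frac12\Big(1-\frac1{\sqrt{VV_Y}}\Big)<\frac V4 .
\end{equation}
The pairwise oscillations typical of a squeezed vacuum are therefore almost complete in every long optimal coupler, without tuning the length to special values.

\section{Squeezing limit for an arbitrary nonlinearity}

We return to the lossy device, with $\gamma_a>0$, and drop the parametric approximation. The terms with $\Omega_a$ and $G$ in (\ref{ham}) are replaced by an arbitrary Hamiltonian. It may act on $\hat{\bf a}$ and on further modes that are not coupled to $\hat{\bf b}$, such as a depleted pump or a second harmonic. Kerr media are included. The initial state of this nonlinear part is arbitrary, while the linear modes start in a coherent state. We assume only that the Langevin equations determine the evolution uniquely and that $\|K\|\le\kappa$.

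Let $w_0(t)$ be the solution of (\ref{ric}) with $w_0(0)=1$. We show that \emph{every such device obeys}
\begin{equation}
V\ge w_0(T)=\frac{2[s+\tanh(s\gamma_bT)]}{2s+(1+s^2)\tanh(s\gamma_bT)}>w_\infty=\frac2{1+s},
\qquad s=\sqrt{1+\frac{\kappa^2}{\gamma_a\gamma_b}},
\label{univ}
\end{equation}
\emph{and that $V_{\rm opt}\to w_0(T)$ as $g\to\infty$, for every $T$.} The explicit form follows because $\sigma=2/w-1$ satisfies $\dot\sigma=\gamma_b(s^2-\sigma^2)$. For $\gamma_b=0$ it is replaced by $w_0(T)=[1+\kappa^2T/(2\gamma_a)]^{-1}$.

The starting point is that $\hat{\bf b}$ and $\hat{\boldsymbol\xi}$ act on the nonlinear part only through the interaction $i\hbar(\hat{\bf a}^\dagger\hat{\bf f}-{\rm h.c.})$, where
\[
\hat{\bf f}=\sqrt{2\gamma_a}\,\hat{\boldsymbol\xi}-K^\dagger\hat{\bf b}.
\]
They enter the Langevin equation of any operator of that part only in this combination. Let the c-number vector $\boldsymbol\beta(t)$ solve
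\begin{equation}
\dot{\boldsymbol\beta}=\big(-i\Omega_b-\gamma_b+2\gamma_b/w_0\big)\boldsymbol\beta,\qquad\boldsymbol\beta(T)={\bf e}.
\label{beta}
\end{equation}
For real $\epsilon$ we displace the inputs according to
\begin{equation}
\hat{\bf b}(0)\to\hat{\bf b}(0)+\epsilon\boldsymbol\beta(0),\qquad
\hat{\boldsymbol\xi}\to\hat{\boldsymbol\xi}+\frac{\epsilon K^\dagger\boldsymbol\beta}{\sqrt{2\gamma_a}},\qquad
\hat{\boldsymbol\eta}\to\hat{\boldsymbol\eta}+\frac{\epsilon\sqrt{2\gamma_b}\,\boldsymbol\beta}{w_0}.
\label{shift}
\end{equation}
The displaced equations are solved by $\hat{\bf b}(t)+\epsilon\boldsymbol\beta(t)$ together with the \emph{unchanged} operators of the nonlinear part. Indeed, $\hat{\bf f}$ is unchanged, and (\ref{lb}) holds because of (\ref{beta}). By uniqueness, $\hat X\to\hat X+2\epsilon$.

The displacement (\ref{shift}) is produced by a unitary operator $\exp(-i\epsilon\hat Z)$, where $\hat Z$ is a linear quadrature of the input fields. Thus $i[\hat Z,\hat X]=2$, and the uncertainty relation gives $V\langle(\triangle\hat Z)^2\rangle\ge1$. The inputs contained in $\hat Z$ are all coherent or in the vacuum, so that
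\begin{equation}
\langle(\triangle\hat Z)^2\rangle\le|\boldsymbol\beta(0)|^2+\int_0^T\Big(\frac{\kappa^2}{2\gamma_a}+\frac{2\gamma_b}{w_0^2}\Big)|\boldsymbol\beta|^2dt=\frac1{w_0(T)} .
\end{equation}
In the last step we used the fact that, by (\ref{ric}) and (\ref{beta}), the integrand is the derivative of $|\boldsymbol\beta|^2/w_0$. This proves (\ref{univ}).

To show that the bound is sharp, take the parametric coupler (\ref{real}) with $k=\kappa$. For any solution $w$ of (\ref{ric}),
\[
\frac{d}{dt}(wq^2)=2\gamma_ap^2+2\gamma_bq^2-2\gamma_a\Big(p-\frac{\kappa wq}{2\gamma_a}\Big)^2 .
\]
Hence (\ref{cost}) becomes
\begin{equation}
V=w(T)+p^2(0)+[1-w(0)]q^2(0)+2\gamma_a\int_0^T\Big(p-\frac{\kappa wq}{2\gamma_a}\Big)^2dt .
\label{square}
\end{equation}
Choose a smooth function $\zeta$, positive on $[0,T)$, with $\zeta(T)=0$ and $\dot\zeta(T)=-\kappa$. The gain
\[
h=[\dot\zeta+\kappa(1+\zeta^2)]/\zeta-\delta
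\]
is then bounded, and it gives $p=\zeta q$ with $0<q\le1$. Such functions can approximate $\kappa w_0/(2\gamma_a)$ in the mean square while $\zeta(0)\to0$. Equation (\ref{square}) with $w=w_0$ then gives $V\to w_0(T)$, as claimed.

For $\gamma_b>0$ a long coupler with only two sections approaches $w_\infty$. Suppose that $g\ge\gamma s$ and put $\zeta_*=\kappa w_\infty/(2\gamma_a)$. Use $k=\kappa$ and the constant gain $h=\gamma s$, followed by $h=-g$ during the final time
\[
\ell=\int_0^{\zeta_*}\frac{d\zeta}{\kappa(1+\zeta^2)+(g-\delta)\zeta}.
\]
By (\ref{zeta}), $\zeta=\zeta_*$ throughout the first section, and $p(0),q(0)\to0$ as $T\to\infty$. We now apply (\ref{square}) with $w\equiv w_\infty$. Since $2\gamma_a\zeta_*^2=2\gamma_b(1-w_\infty)$, we obtain
\begin{equation}
w_\infty\le\lim_{T\to\infty}V\le w_\infty+2\gamma_b\ell,\qquad \ell=O(g^{-1}\ln g).
\end{equation}

For instance, if $\gamma_a=\gamma_b=\kappa/100$, the squeezing in the linear waveguide is limited to about $17$ dB, whatever the material, the pump and the length. Even when the linear waveguide is perfect, any loss in the nonlinear one prevents $1/V$ from growing faster than linearly with the length.

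\section{Conclusion}

In this article we have optimized the squeezing delivered to the linear waveguide of a nonlinear asymmetric directional coupler. For given bounds on the gain and the evanescent coupling, the three-mode device is as good as any multimode one, provided that its couplings vary along the length.

Without losses the optimum is given by (\ref{times}) and (\ref{all}). It needs at most three uniform sections, the last with a reversed pump. It doubles the squeezing exponent found in \cite{source}, exceeds the exponent of every uniform coupler, and gives an almost pure output for long devices.

With losses the optimal profile has the form (\ref{five}). At finite gain we have not found its four switching points in closed form, so a minimization over these points remains. The limit of large gain is explicit, and (\ref{univ}) shows that no other nonlinearity can surpass it. All the results concern codirectional propagation with a common Markovian damping constant in each group of waveguides, without measurement or feed-forward.

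\begin{thebibliography}{99}
\bibitem{karnik} T. S. Karnik et al., 18-dB on-chip vacuum squeezing in an adaptively poled lithium niobate waveguide, arXiv:2605.27607.
\bibitem{prog} J. Pe\v{r}ina Jr. and J. Pe\v{r}ina, Prog. Opt. {\bf 41}, 361 (2000).
\bibitem{source} F. A. A. El-Orany, J. Pe\v{r}ina and M. Sebawe Abdalla, Generation of squeezed light in a nonlinear asymmetric directional coupler, arXiv:1107.5398.
\bibitem{thap} K. Thapliyal, A. Pathak, B. Sen and J. Pe\v{r}ina, Higher order nonclassicalities in a codirectional nonlinear optical coupler, arXiv:1403.6647.
\bibitem{barral} D. Barral et al., Continuous-variable entanglement of two bright coherent states that never interacted, arXiv:1709.03533.
\bibitem{julius} R. Julius et al., Eur. Phys. J. Plus {\bf 137} (2022), doi:10.1140/epjp/s13360-021-02302-1.
\bibitem{hanapi} M. S. M. Hanapi, A.-B. M. A. Ibrahim, R. Julius, P. K. Choudhury and H. Eleuch, EPJ Quantum Technol. {\bf 11}, 51 (2024).
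\bibitem{korol} N. Korolkova and J. Pe\v{r}ina, J. Mod. Opt. {\bf 44}, 1525 (1997).
\bibitem{kraus} B. Kraus, K. Hammerer, G. Giedke and J. I. Cirac, Phys. Rev. A {\bf 67}, 042314 (2003).
\bibitem{galve} F. Galve and E. Lutz, Optimal nonequilibrium entanglement of nanomechanical oscillators, arXiv:0806.0477.
\bibitem{stef} D. Stefanatos, Maximizing optomechanical entanglement with optimal control, arXiv:1612.05144.
\bibitem{massel} F. Massel, Quantum limits on squeezing, arXiv:2604.22500.
\bibitem{khaneja} N. Khaneja, T. Reiss, B. Luy and S. J. Glaser, J. Magn. Reson. {\bf 162}, 311 (2003).
\bibitem{arenz} C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick and H. Rabitz, Quantum {\bf 4}, 271 (2020).
\bibitem{escher} B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nature Phys. {\bf 7}, 406 (2011).
\bibitem{goto} H. Goto, S. Mizukami, Y. Tokunaga and T. Aoki, Phys. Rev. A {\bf 99}, 053843 (2019).
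\bibitem{kronwald} A. Kronwald, F. Marquardt and A. A. Clerk, Phys. Rev. A {\bf 88}, 063833 (2013).
\bibitem{gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A {\bf 31}, 3761 (1985).
\bibitem{control} D. Liberzon, {\it Calculus of Variations and Optimal Control Theory} (Princeton University Press, Princeton, 2012), Chap. 4.
\end{thebibliography}

\end{document}
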